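\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)},ref=\roman*}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ff}{\mathfrak{F}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\eps}{\varepsilon}

\title{Rotor configurations with prescribed escape rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every transient graph has a rotor mechanism for which every number between $0$ and the escape probability of simple random walk is the escape rate of some rotor configuration. On $\Zb^d$, on trees, and on graphs of maximum degree three, all mechanisms have this property. This answers a question of Chan (2020) in these cases. We also give a $10$-regular graph and a mechanism for which all configurations have the maximum escape rate, which answers a question of Angel and Holroyd (2012).
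\end{abstract}

\maketitle

\section{Introduction}\label{section: intro}

Let $G=(V,E)$ be an infinite, connected, simple, locally finite graph with a base vertex $o$. A \emph{rotor mechanism} gives the neighbors of each vertex a cyclic order, and a \emph{rotor configuration} $\rho$ points a rotor at each vertex toward one of its neighbors. A particle performing \emph{rotor walk}~\cite{WLB96,PDDK96} advances the rotor at its location by one place in the cyclic order, and then follows that rotor.

Release $n$ particles from $o$, one after another, without resetting the rotors. Each walks until it returns to $o$, or forever if it does not. Let $I(\rho,n)$ count the particles that do not return. The limit of $I(\rho,n)/n$, when it exists, is the \emph{escape rate} of $\rho$. A theorem of Schramm~\cite[Theorem~10]{HP10} says that
\begin{equation}\label{equation: Schramm}
\limsup_{n\to\infty}\frac{I(\rho,n)}{n}\le\alpha_G,
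\end{equation}
where $\alpha_G$ is the probability that simple random walk from $o$ never returns. We assume throughout that $G$ is transient, so that $\alpha_G>0$.

Florescu, Ganguly, Levine, and Peres~\cite{FGLP14} asked when \eqref{equation: Schramm} is attained. After results for trees~\cite{LL09,AH11}, for $\Zb^d$~\cite{He14}, and for vertex-transitive graphs~\cite{Cha19}, Chan~\cite{Cha20} proved that $\alpha_G$ is an escape rate for every graph and every mechanism. He then asked which other numbers are escape rates.

The value $0$ is attained whenever some configuration is \emph{recurrent}, meaning that all particles return. Such configurations exist on trees~\cite{AH11}, on $\Zb^d$~\cite{AH12}, on graphs of maximum degree three~\cite{BP26}, and on any graph for a suitable mechanism~\cite{AH12}. To our knowledge, the full set of escape rates was known only for the binary tree, from the description of its escape sequences by Landau and Levine~\cite{LL09}.

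In this paper we prescribe the whole growth of $I(\rho,n)$, up to an error $o(n)$. Call $f:\Zb_{\ge0}\to\mathbb R$ \emph{admissible} if
\[ f(0)=0\quad\text{and}\quad 0\le f(n+1)-f(n)\le\alpha_G\quad\text{for all }n. \]
Every sequence $I(\rho,n)$ is within $o(n)$ of an admissible function (Lemma~\ref{lemma: bounds}). Call a mechanism \emph{universal} if the converse holds: for every admissible $f$ there is a configuration $\rho$ with
\[ I(\rho,n)=f(n)+o(n). \]
Taking $f(n)=cn$ shows that the set of escape rates of a universal mechanism is exactly $[0,\alpha_G]$.

\begin{theorem}\label{theorem: every graph}
Every transient graph has a universal rotor mechanism.
\end{theorem}

On many graphs the mechanism need not be chosen.

\begin{theorem}\label{theorem: every mechanism}
Every rotor mechanism on $G$ is universal if $G$ is
\begin{enumerate}
\item the lattice $\Zb^d$ with $d\ge3$;
\item a transient tree; or
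\item a transient graph of maximum degree three.
\end{enumerate}
On any transient graph of bounded degree, the universal mechanisms contain a dense $G_\delta$ set in the product topology.
\end{theorem}

In general it does need to be chosen, and then Chan's theorem can be the complete answer.

\begin{theorem}\label{theorem: rigid}
There are a transient, vertex-transitive, $10$-regular graph $G$ and a rotor mechanism on $G$ for which every rotor configuration has escape rate $\alpha_G$.
\end{theorem}

In particular this mechanism has no recurrent configuration. Angel and Holroyd~\cite[Open Question~(i)]{AH12} asked whether such an example exists. We do not determine the set of escape rates for every pair of a graph and a mechanism; see Section~\ref{section: open}.

The proofs of Theorems~\ref{theorem: every graph} and~\ref{theorem: every mechanism} start from Chan's configuration and steer each escaping particle onto a ray. Far from $o$ we then build a wall that lets these rays through and reflects everything else once. The wall inserts exactly $\deg(o)$ returns into the escape sequence, at a position of our choice. Walls are a variant of the reflecting boundaries of~\cite{AH12}, and escape along rays was used in~\cite{AH11,FGLP14}. The effect of our changes on later particles is controlled by the invariant of~\cite{HP10,Cha20}.

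\section{Plans and walls}\label{section: walls}

Write $\alpha:=\alpha_G$ and $q:=\deg(o)$. A \emph{system} $\omega$ is a mechanism together with a configuration, and we write $I(\omega,n)$ for its number of escapes. We record $\omega$ by the \emph{list} $\omega_x(1),\omega_x(2),\dots$ of the neighbors to which each vertex $x$ sends its successive particles. This list has period $\deg(x)$, and each period contains every neighbor once.

\subsection{Balanced functions}
For $u:V\to\Zb_{\ge0}$, put
\[ F^u(x,y):=\#\{k\le u(x):\omega_x(k)=y\}. \]
Call $u$ \emph{balanced} if $\sum_yF^u(y,x)=u(x)$ for all $x\ne o$. Let $u_n(x)$ be the number of steps out of $x$ made by the first $n$ particles. For a finite set $W\ni o$, let $I_W(\omega,n)$ be the number of particles that leave $W$ in the experiment in which particles are also stopped on leaving $W$. The following facts are standard; see \cite{HLM08,HP10,AH12}.

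\begin{lemma}\label{lemma: basic}
\begin{enumerate}
\item A particle traverses each directed edge at most once.
\item If $u$ is balanced and $u(o)\ge n$, then $u_n\le u$.
\item $I_W(\omega,n)$ decreases to $I(\omega,n)$ as $W$ increases to $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(x,y)$ is the first edge that the particle repeats, then $x\neq o$, and the particle has left $x$ more than $\deg(x)$ times. It has therefore entered $x$ twice along the same edge, a contradiction. This proves (i). In particular $u_n$ is finite and balanced, and
\[ I(\omega,n)=n-\sum_yF^{u_n}(y,o). \]

For (ii), consider the first step at which the number of exits from some vertex $x$ exceeds $u(x)$. Then $x\ne o$, and so far $x$ has received at most $\sum_yF^u(y,x)=u(x)$ particles, which is too few.

The same argument shows that the exit counts of the stopped experiment increase with $W$ and are at most $u_n$. Their limit is balanced, so it equals $u_n$ by (ii). This proves (iii).
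\end{proof}

The proof of (ii) applies to any order of moving the particles. Hence $I$ is unchanged if the particles move in rotation, as they do in~\cite{Cha20}.

\subsection{The cost of a system}
Let $h(x)>0$ be the probability that simple random walk from $x$ visits $o$, so $h(o)=1$ and $h$ is harmonic off $o$. For adjacent $x,y$, define the \emph{current} $\kappa(x,y):=(h(x)-h(y))^+$, and let $\theta(x):=\sum_{y\sim x}\kappa(y,x)$. The total current out of $x$ is $\theta(x)$ if $x\ne o$, and is $\alpha q$ if $x=o$. The \emph{cost} of $\omega$ is
\[ B(\omega):=\sum_{x\ne o}b_x(\omega),\qquad b_x(\omega):=\max_{\ell\ge0}\sum_{k=1}^{\ell}\bigl(h(\omega_x(k))-h(x)\bigr). \]
The sum over a full period vanishes, so $0\le b_x\le\theta(x)$. Starting the list just after a maximizing $\ell$ makes $b_x=0$. Thus every mechanism has a configuration of cost zero. Away from $o$, these are the minimum weight configurations of~\cite{Cha20}, and the lower bound below is Chan's argument.

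\begin{lemma}\label{lemma: bounds}
There is a nondecreasing function $\eta(n)=o(n)$, depending only on $G$ and $o$, such that for every system $\omega$,
\[ \alpha n-q-B(\omega)\le I(\omega,n)\le\alpha n+\eta(n). \]
Moreover, $0\le I(\omega,n)-f(n)\le\eta(n)$ for some admissible $f$.
\end{lemma}

\begin{proof}
Stop the particles on leaving a finite set $W\ni o$, and let $v(x)$ be the number of exits from $x$. For any function $\phi$, the sum of $\phi$ over the final positions of the particles is
\[ n\phi(o)+\sum_{x\in W}\sum_{k=1}^{v(x)}\bigl(\phi(\omega_x(k))-\phi(x)\bigr). \]
For $\phi=h$, this quantity is at least $n-I_W$. The term $x=o$ is at most $q-\alpha n$, and each other term is at most $b_x$. The lower bound follows from Lemma~\ref{lemma: basic}(iii).

Now let $h_W(x)$ be the probability that simple random walk from $x$ visits $o$ before it visits $V\setminus W$, and let $\alpha_W:=q^{-1}\sum_{y\sim o}(1-h_W(y))$. For $\phi=h_W$ the quantity equals $n-I_W$, and we get
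\[ I\le I_W\le\alpha_Wn+\sum_{x\in W}\deg(x). \]
Since $\alpha_W\downarrow\alpha$, we can take $\eta(n):=\inf_W\{(\alpha_W-\alpha)n+\sum_{x\in W}\deg(x)\}$.

For the last claim, put $f(n):=\min_{0\le k\le n}\{I(\omega,k)+\alpha(n-k)\}$. This function is admissible. Apply the upper bound to the system left behind by the first $k$ particles.
\end{proof}

\subsection{Plans}
A \emph{ray} is an infinite self-avoiding path, directed away from its starting point. A directed edge $(x,y)$ \emph{enters} $W$ if $x\notin W$ and $y\in W$. A \emph{bundle} is a finite family $\Gamma$ of rays, no two sharing a directed edge, such that every finite set of vertices lies in a finite set that no edge of $\Gamma$ enters. For example, finitely many vertex-disjoint rays form a bundle.

A \emph{plan} is a triple $(\omega,u,\Gamma)$, where $u$ is balanced for $\omega$ and $\Gamma$ is a bundle, with the following property. There is a finite set $K$, containing $o$ and the starting points of the rays, such that for all $x\notin K$,
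\[ F^u(x,y)=\begin{cases}1&\text{if $(x,y)$ is an edge of $\Gamma$,}\\0&\text{otherwise.}\end{cases} \]
Any such $K$ is a \emph{core}. A core that no edge of $\Gamma$ enters is an \emph{enclosure}. The \emph{length} of the plan is $N:=u(o)$. For $x$ outside a core, the first $u(x)$ entries of the list of $x$ are its successors along the rays. We call them the \emph{block} of $x$.

\begin{lemma}\label{lemma: plan}
Let $(\omega,u,\Gamma)$ be a plan of length $N$ with an enclosure $W$.
\begin{enumerate}
\item For $n\le N$ we have $I(\omega,n)=I_W(\omega,n)$. In particular, this number depends only on the lists in $W$.
\item If $v\le u$ is balanced, then $I(\omega,v(o))=v(o)-\sum_yF^v(y,o)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $F^u$ vanishes on edges entering $W$. Since $u_N\le u$, none of the first $N$ particles comes back to $W$ after leaving it. This gives (i).

For (ii), let $n:=v(o)$. The flow $F^v-F^{u_n}$ is nonnegative and is conserved off $o$. It vanishes on edges out of $o$ and on edges entering $W$. So none of it enters the finite set $W\setminus\{o\}$, and therefore none leaves that set. Hence none reaches $o$.
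\end{proof}

\subsection{Two operations}
For a finite set $H$ of undirected edges, let $V(H)$ be its set of endpoints, and let $\deg_H(x)$ be the number of its edges at $x$. The \emph{rim} of $H$ is
\[ \partial H:=\{x:0<\deg_H(x)<\deg(x)\}. \]
We call $H$ a \emph{wall} for the plan $(\omega,u,\Gamma)$ if it contains all edges meeting some core, and contains no edge by which a ray of $\Gamma$ leaves a rim vertex.

To \emph{close} $x\in\partial H$ \emph{at position} $s\le u(x)$ is to give $x$ a new list that begins with the first $s$ entries of its block, then its neighbors along $H$ in some order, then the rest of its block. This may change the mechanism at $x$. Whether that is allowed will be dealt with in each application.

To \emph{delay} the plan \emph{at time} $t\le N$, close every $x\in\partial H$ at position $u_t(x)$.

\begin{lemma}\label{lemma: delay}
Let $\omega'$ be the delayed system. Then $(\omega',u+\deg_H,\Gamma)$ is a plan of length $N+q$, and
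\[ I(\omega',n)=I(\omega,n)\quad(n\le t),\qquad I(\omega',n+q)=I(\omega,n)\quad(t\le n\le N). \]
\end{lemma}

\begin{proof}
The first $u_t(x)$ entries of each list are unchanged, so the first $t$ particles move as before. Suppose that $u_t\le v\le u$. The flow of $v+\deg_H$ in $\omega'$ is the flow of $v$ in $\omega$, plus one unit in each direction along each edge of $H$. On the rim this holds by construction, and elsewhere it holds because $\deg_H(x)\in\{0,\deg(x)\}$. Hence $v+\deg_H$ is balanced for $\omega'$ whenever $v$ is balanced for $\omega$. Taking $v=u$ gives the plan. Taking $v=u_n$ and applying Lemma~\ref{lemma: plan}(ii) gives the last identity.
\end{proof}

A set $Y\subseteq\partial H$ is a set of \emph{doors} if each $y\in Y$ is the starting point of a ray $\gamma_y$ that meets $V(H)$ only in $Y$ and can be added to $\Gamma$ to form a larger bundle. Given a wall and doors, we \emph{extend} the plan as follows.

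First close every $x\in\partial H\setminus Y$ at position $u(x)$. Then run one trial particle from $o$, skipping the first $u(x)$ entries of the list of each $x$, until it returns to $o$ or reaches $Y$. If it reaches $y\in Y$, \emph{open} every vertex $x$ of $\gamma_y$. This means giving $x$ a new list that begins with its block, followed by its successor on $\gamma_y$.

\begin{lemma}\label{lemma: extend}
Extension produces a plan of length $N+1$, whose bundle is $\Gamma$ or $\Gamma\cup\{\gamma_y\}$. It does not change $I(\omega,n)$ for $n\le N$.
\end{lemma}

\begin{proof}
The first $u(x)$ entries of each list are unchanged, which gives the last claim. The trial particle uses only edges of $H$. Indeed, its first step outside $H$ would be from a closed vertex $x$, and would require $\deg_H(x)+1$ arrivals at $x$ along $H$, contradicting Lemma~\ref{lemma: basic}(i). So the trial particle stops after finitely many steps, and it has made no step out of a vertex of any $\gamma_y$. Add to $u$ the exit counts of its path, continued along $\gamma_y$ if it stops at $y\in Y$. The resulting function is balanced for the new system, and gives the required plan.
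\end{proof}

\subsection{The schedule}
Let $f$ be admissible, and define
\[ \xi_j:=\Bigl\lfloor\frac{f(jq)}{\alpha q}\Bigr\rfloor-\Bigl\lfloor\frac{f((j-1)q)}{\alpha q}\Bigr\rfloor\in\{0,1\}\qquad(j\ge1). \]
Start with a plan $(\omega^0,0,\varnothing)$ of cost zero. \emph{Stage $j$} consists of a delay at time $(j-1)q$ if $\xi_j=0$, followed in either case by $(2j-1)q$ extensions. At any moment we also allow an \emph{adjustment}, which replaces the plan by another one with the same length $N$ and the same values of $I(\cdot,n)$ for $n\le N$.

Let $\omega^j$ be the system after stage $j$, and let $z_j$ be the number of zeros among $\xi_1,\dots,\xi_j$. The plan then has length $q(j^2+z_j)$, so the next delay is at a permitted time.

\begin{proposition}\label{proposition: schedule}
Suppose that $B(\omega^j)=O(j)$. Suppose also that for each $j$, the plan after stage $j$ has an enclosure $W_j$ that contains the ball of radius $j$ about $o$, and in which no list changes afterwards. Then $\omega^j$ converges pointwise to a system $\omega$ with $I(\omega,n)=f(n)+o(n)$.
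\end{proposition}

\begin{proof}
Convergence is clear. By Lemmas~\ref{lemma: basic}(iii) and~\ref{lemma: plan}(i),
\begin{equation}\label{equation: limit}
I(\omega,n)=\lim_{j\to\infty}I_{W_j}(\omega,n)=\lim_{j\to\infty}I_{W_j}(\omega^j,n)=\lim_{j\to\infty}I(\omega^j,n).
\end{equation}

Associate to a plan of length $N$ the binary word that records which of the first $N$ particles escape. An extension appends one letter. The delay in stage $j$ inserts $q$ zeros after position $(j-1)q$. If we delete all inserted zeros from the word of $\omega^j$, we therefore get the first $qj^2$ letters of a single infinite word. Let $J(k)$ be the number of ones among its first $k$ letters.

In the word of $\omega^j$, the inserted zeros lie in the first $jq$ positions. So for $j\ge3$ and $q(j-1)^2\le k\le qj^2$ we have $J(k)=I(\omega^j,k+qz_j)$. Lemma~\ref{lemma: bounds} now gives
\[ |J(k)-\alpha k|\le O(j)+\eta(k+qj)=o(k). \]
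The first $jq$ letters do not change after stage $j$. By \eqref{equation: limit},
\[ I(\omega,jq)=J\bigl(q(j-z_j)\bigr)=\alpha q(\xi_1+\dots+\xi_j)+o(j)=f(jq)+o(j). \]
This suffices, since $I$ and $f$ have bounded increments.
\end{proof}

\section{Proof of Theorem~\ref{theorem: every graph}}\label{section: every graph}

\subsection{Following the current}
For a function $\phi$ on $V$, let $\Ec(\phi)$ be the sum of $(\phi(x)-\phi(y))^2$ over the edges $\{x,y\}$. We use the following form of Thomson's principle~\cite[Proposition~2.12]{LP16}: the current $\kappa$ is the unique flow of minimum energy among the flows of strength $\alpha q$ from $o$ to infinity, and its energy is $\Ec(h)=\alpha q$.

Call a ray \emph{downhill} if $h$ decreases strictly to $0$ along it. For $\lambda\in(0,1)$ put $L_\lambda:=\{x:h(x)>\lambda\}$. A downhill ray meets $L_\lambda$ in a finite initial segment, so finitely many edge-disjoint downhill rays form a bundle. By telescoping,
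\begin{equation}\label{equation: telescope}
\sum_{(x,y)\in\gamma,\ x\notin L_\lambda}\kappa(x,y)\le\lambda\qquad\text{for every downhill ray }\gamma.
\end{equation}

If $x=o$ or $\theta(x)>0$, let $\p^x$ be the random path from $x$ whose steps are chosen with probabilities proportional to $\kappa$. This is the usual path decomposition of a flow; see \cite[Chapter~3]{LP16}.

\begin{lemma}\label{lemma: random path}
Almost surely $\p^x$ is a downhill ray. For every directed edge $e$ and every $x$ with $\theta(x)>0$,
\[ \Pb[e\in\p^o]=\frac{\kappa(e)}{\alpha q},\qquad \Pb[x\in\p^o]=\frac{\theta(x)}{\alpha q},\qquad \Pb[e\in\p^x]\le\frac{\kappa(e)}{\theta(x)}. \]
\end{lemma}

\begin{proof}
Let $\pi(e):=\alpha q\,\Pb[e\in\p^o]$. Induction on the number of steps shows that $\pi\le\kappa$. Since $\pi$ is a flow of strength $\alpha q$ from $o$ to infinity, Thomson's principle gives $\pi=\kappa$. The expected total decrease of $h$ along $\p^o$ is then $\Ec(h)/(\alpha q)=1$, so $h\to0$ along $\p^o$ almost surely. The remaining claims follow by summing over the edges into $x$ and using the Markov property.
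\end{proof}

Write $\p_\lambda$ for the first vertex of $\p^o$ outside $L_\lambda$. Then
\begin{equation}\label{equation: exit}
\sum_{z\in L_\lambda,\ z\sim x}\kappa(z,x)=\alpha q\,\Pb[\p_\lambda=x]\qquad(x\notin L_\lambda).
\end{equation}
The set $L_\lambda$ can be infinite, but it can be truncated cheaply.

\begin{lemma}\label{lemma: truncate}
Let $K\subseteq L_\lambda$ be finite, let $a:E\to[0,\infty)$ be square summable, and let $\eps>0$. There is a finite set $S$ with $K\subseteq S\subseteq L_\lambda$ such that the sum of $a$ over the edges between $S$ and $L_\lambda\setminus S$ is at most $\eps$.
\end{lemma}

\begin{proof}
Let $\phi:=h-h_W$. As $W\uparrow V$ we have $\phi\to0$ pointwise, and summation by parts gives $\Ec(\phi)=(\alpha_W-\alpha)q\to0$. Take $W$ so large that $\phi<\lambda/2$ on $K$. For $s\in(\lambda/2,\lambda)$, the set $S:=L_\lambda\cap\{\phi<s\}$ contains $K$ and is contained in $W$. An edge joins $S$ to $L_\lambda\setminus S$ only if $s$ lies between the values of $\phi$ at its endpoints. By Cauchy--Schwarz, the average over $s$ of the sum in question is at most $2\lambda^{-1}\|a\|_2\,\Ec(\phi)^{1/2}$, which tends to $0$.
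\end{proof}

For each $x$ with $\theta(x)>0$, take infinitely many copies of $\p^x$, all of them independent. We call these rays \emph{samples}. A \emph{tail} of a ray is obtained by deleting a finite, possibly empty, initial segment.

\begin{lemma}\label{lemma: samples}
Almost surely the following hold for every finite family $\Gamma$ of tails of samples.
\begin{enumerate}
\item Distinct samples share only finitely many edges.
\item If $\p^x$ shares no edge with $\Gamma$ with positive probability, then infinitely many samples starting at $x$ share no edge with $\Gamma$.
\item If $\gamma$ is a sample with no tail in $\Gamma$, then the hypothesis of \textnormal{(ii)} holds for all but finitely many vertices $x$ of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are countably many cases to consider. A downhill ray carries total current at most $1$, so by Lemma~\ref{lemma: random path} it shares at most $1/\theta(x)$ edges with an independent $\p^x$ on average. This gives (i). Part (ii) follows from independence.

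For (iii), condition on $\Gamma$. Let $p_k$ be the conditional probability, given the first $k$ steps of $\gamma$, that $\gamma$ uses an edge of $\Gamma$ later. This is a nonnegative supermartingale, and its mean tends to $0$ by (i). So $p_k\to0$ almost surely, and (iii) follows from the Markov property.
\end{proof}

We fix an outcome for which Lemma~\ref{lemma: samples} holds and all samples are downhill.

\subsection{Many plans with one mechanism}
One mechanism has to serve all sequences $(\xi_j)$, so we build all of them at once. An \emph{ensemble} is a finite collection of plans with a common mechanism, whose rays are tails of samples and are pairwise edge-disjoint, also between different plans.

\begin{lemma}\label{lemma: ensemble}
Let $P$ be a plan in an ensemble, let $K$ be finite, and let $\eps>0$. We can obtain a new ensemble by doing any one of the following, while making adjustments to the other plans:
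\begin{enumerate}
\item delaying $P$ at any given time not exceeding its length;
\item extending $P$;
\item replacing $P$ by two plans, each of which is an adjustment of $P$.
\end{enumerate}
No list in $K$ changes. The cost of each plan increases by at most $\eps$, except that in \textnormal{(i)} the cost of $P$ increases by at most $\alpha q+\eps$.
\end{lemma}

\begin{proof}
Let $\Gamma^*$ be the family of all rays in the ensemble, and enlarge $K$ to be a core of every plan. Choose $\lambda<\min_Kh$ with $(2|\Gamma^*|+1)\lambda\le\eps/2$, and write $L:=L_\lambda$. Let $K'$ consist of $K$ and the vertices of $\Gamma^*$ in $L$. This is an enclosure of every plan, and we change lists only outside it.

\emph{Changing the mechanism at a vertex.} At $x\notin K'$ the blocks of the different plans are disjoint. Suppose that the list of $P$ at $x$ is to begin with a given word $w$, which avoids the blocks of the other plans. We give $x$ the cyclic order
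\begin{equation}\label{equation: order}
w,\quad\text{the other blocks},\quad\text{other $y$ with $h(y)\le h(x)$},\quad\text{all remaining $y$}.
\end{equation}
The list of $P$ starts at $w$. Every other plan starts its list at its own block, or takes a rotor with $b_x=0$ if its block is empty. The other plans keep their flows, so by Lemma~\ref{lemma: plan}(i) they are only adjusted.

In the list of $P$, the increments $h(y)-h(x)$ after $w$ are first nonpositive and then positive, and a full period sums to zero. Hence
\begin{equation}\label{equation: cost of P}
b_x\le\sum_{y\in w}\kappa(y,x)\qquad\text{for the plan }P.
\end{equation}
Now consider another plan with a nonempty block at $x$, so that $x\notin L$. In each case below, every entry of $w$ will be a successor of $x$ along an old or new ray, or a vertex of $L$. The partial sums for this plan are nonpositive until the last group of \eqref{equation: order} begins. Each later partial sum is minus the sum of the remaining increments in the period, and the negative ones among these come from ray edges. So $b_x$ is at most the current on the ray edges out of $x$. There will be at most $2|\Gamma^*|+1$ rays, all downhill. By \eqref{equation: telescope}, the cost of each other plan increases by at most $\eps/2$.

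\emph{The wall.} Apply Lemma~\ref{lemma: truncate} to $K'$, with $a(\{x,y\})=|h(x)-h(y)|$ and tolerance $\eps/2$. Let $H$ be the set of edges meeting the resulting set $S$. Rim vertices lie outside $S$. A rim vertex on a ray lies outside $L$, and so does its successor. Hence $H$ is a wall for every plan. We close rim vertices for $P$ using \eqref{equation: order}. By \eqref{equation: cost of P} and \eqref{equation: exit}, closing the vertices of a set $A\subseteq\partial H$ increases the cost of $P$ by at most
\begin{equation}\label{equation: closing}
\eps/2+\alpha q\,\Pb[\p_\lambda\in A].
\end{equation}
Taking $A=\partial H$ proves (i).

\emph{The doors.} Let $Y$ be the set of rim vertices $y\notin L$ at which there starts a tail $\gamma_y$ of a sample that shares no edge with $\Gamma^*$. Such a ray stays outside $L$. Any vertex of it in $V(H)$ is therefore a rim vertex, and belongs to $Y$. So $Y$ is a set of doors.

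On the event $\p_\lambda\in\partial H\setminus Y$, Lemma~\ref{lemma: samples}(ii) shows that $\p^o$ almost surely uses an edge of $\Gamma^*$ after $\p_\lambda$. By Lemma~\ref{lemma: random path} and \eqref{equation: telescope},
\[ \alpha q\,\Pb[\p_\lambda\in\partial H\setminus Y]\le|\Gamma^*|\lambda\le\eps/2. \]
So closing $\partial H\setminus Y$ costs at most $\eps$. We open the vertices of $\gamma_y$ using \eqref{equation: order}, which costs $P$ nothing by \eqref{equation: cost of P}. This proves (ii).

\emph{Splitting.} Take the rays $\gamma$ of $P$ in turn. By Lemma~\ref{lemma: samples}(ii) and (iii), there are a vertex $x\notin L$ on $\gamma$ and an unused sample $\gamma^\circ$ starting at $x$ that shares no edge with $\Gamma^*\setminus\{\gamma\}$ or with the samples chosen before. Let $\gamma'$ follow $\gamma$ up to $x$ and then follow $\gamma^\circ$. The rays $\gamma'$ share no edge with one another or with the rays of the other plans.

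At each vertex $x\notin L$ on some $\gamma$ or $\gamma'$, let $A$ be the block of $P$, and let $A'$ be the set of successors of $x$ along the rays $\gamma'$. Use \eqref{equation: order} with
\[ w=(A\setminus A',\ A\cap A',\ A'\setminus A). \]
The first copy of $P$ starts its list at $w$ and keeps its flow. The second copy starts its list at the first entry of $A'$, or takes a rotor with $b_x=0$ if $A'$ is empty. Its function $u$ is unchanged on $K'$, and elsewhere counts the rays $\gamma'$ through the vertex. This function is balanced, because the rays $\gamma$ and $\gamma'$ leave $K'$ by the same edges and never come back.

Both copies have $K'$ as an enclosure, so both are adjustments of $P$. The cost of the first does not increase, and the cost of the second is bounded as for the other plans. Finally, by Lemma~\ref{lemma: samples}(i), we can replace each $\gamma'$ by a tail of $\gamma^\circ$ that shares no edge with $\gamma$. This only enlarges the core, and it gives an ensemble.
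\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: every graph}]
Start with the ensemble consisting of one plan of length zero and cost zero. Suppose that we have an ensemble with one plan for each word $\xi_1\dots\xi_{j-1}$. Split each plan in two, label the copies by $\xi_j=0$ and $\xi_j=1$, and perform stage $j$ on each copy in turn. At the end of the stage, choose for each plan an enclosure containing the ball of radius $j$.

In each use of Lemma~\ref{lemma: ensemble}, let $K$ contain all the enclosures chosen in earlier stages, and let $1/\eps$ be the number of operations in the current stage. The common mechanism then converges to a mechanism $m$. Along every infinite word $(\xi_j)$ we have $B(\omega^j)\le(\alpha q+1)j$, so Proposition~\ref{proposition: schedule} applies, and the limiting system has mechanism $m$. Hence $m$ is universal.
\end{proof}

\section{Proof of Theorem~\ref{theorem: every mechanism}}

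Now the mechanism is given, and we may only turn rotors. Write $\theta(A):=\sum_{x\in A}\theta(x)$.

\begin{lemma}\label{lemma: criterion}
Let $D<\infty$, and let $\Ff\ni\varnothing$ be a collection of finite families of vertex-disjoint rays. Suppose that for every $\Gamma\in\Ff$, finite $K\subseteq V$, and $\eps\in(0,1)$, there are a finite edge set $H$ containing all edges that meet $K$, and a set $Y\subseteq\partial H$, such that:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item at each rim vertex, the edges of $H$ are consecutive in the cyclic order;
\item at a rim vertex on a ray of $\Gamma$, the edge by which the ray leaves is the only edge not in $H$;
\item $\theta(\partial H)\le D$ and $\theta(\partial H\setminus Y)\le\eps$;
\item each $y\in Y$ starts a ray $\gamma_y$ that avoids $\Gamma$, meets $V(H)$ only in $Y$, and satisfies $\theta(\gamma_y)\le\eps$ and $\Gamma\cup\{\gamma_y\}\in\Ff$.
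\end{enumerate}
Then the mechanism is universal.
\end{lemma}

\begin{proof}
Consider a plan with bundle $\Gamma\in\Ff$ and core $K$. By (b) and (d), $H$ is a wall and $Y$ is a set of doors. A rim vertex off the rays has an empty block, so by (a) it can be closed by turning its rotor. By (b), a rim vertex on a ray is already closed at position $1$, and advancing its rotor once closes it at position $0$. The vertices of $\gamma_y$ have empty blocks, so they can be opened by turning their rotors.

Since $b_x\le\theta(x)$, a delay adds at most $D$ to the cost, and an extension adds at most $2\eps$. No list in $K$ changes, and $K$ can be taken as large as we like. So the schedule can be carried out, for any admissible $f$, in a way that satisfies Proposition~\ref{proposition: schedule}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: every mechanism}]
In each case we enlarge $K$ to contain $o$ and the starting points of $\Gamma$.

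\emph{The lattice.} Take $o=0$. The gradient estimate for the Green function~\cite[Theorem~1.5.5]{Law91} gives $\theta(x)\le C(1+|x|)^{1-d}$. Let $\Ff$ consist of the finite families of disjoint half-lines parallel to the axes. For large $r$, let $H$ consist of the edges meeting $Q:=[-r,r]^d$, except those by which the rays of $\Gamma$ leave $Q$.

The rim has two parts. The first consists of the last vertices of the rays in $Q$, each with exactly one edge not in $H$. The second, which we take as $Y$, consists of the outside neighbors of $Q$ that are not on the rays, each with exactly one edge in $H$. So (a) and (b) hold. Let $\gamma_y$ be the half-line from $y$ that points straight away from $Q$. These half-lines avoid $\Gamma$, and
\[ \theta(\partial H)=O(1),\qquad\theta(\partial H\setminus Y)=O(|\Gamma|r^{1-d}),\qquad\theta(\gamma_y)=O(r^{2-d}), \]
with constants depending only on $d$. This gives (c) and (d).

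\emph{Trees.} Root the tree at $o$, and write $x^-$ for the parent of $x$. The function $h$ is nonincreasing away from $o$, so $\theta(x)=h(x^-)-h(x)$ for $x\ne o$. By Lemma~\ref{lemma: random path}, $\theta$ sums to $\alpha q$ over each level other than the root. Let $\Ff$ consist of the finite families of disjoint downhill rays. For large $r$, let $H$ consist of the edges within the ball of radius $r+1$, except the edges of $\Gamma$ from level $r$ to level $r+1$.

The rim consists of the vertices of $\Gamma$ at level $r$, and the non-leaf vertices at level $r+1$ that are not on $\Gamma$. As before, (a) and (b) hold, and $\theta(\partial H)\le2\alpha q$. Let $Y$ be the set of rim vertices $y$ at level $r+1$ with $\theta(y)>0$ and $h(y^-)\le\eps$. Let $\gamma_y$ be any downhill ray from $y$. Then $\theta(\gamma_y)=h(y^-)\le\eps$, which gives (d). Since $h\to0$ along $\Gamma$ and along $\p^o$, Lemma~\ref{lemma: random path} shows that $\theta(\partial H\setminus Y)\to0$ as $r\to\infty$.

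\emph{Bounded degree.} Let $\Delta$ be the maximum degree. We first find $H$ and $Y$ that satisfy (b)--(d) and do not depend on the mechanism.

Write $\overline A$ for the set of vertices within distance $1$ of $A$. Call a downhill ray $\gamma$ \emph{light} if it is an induced path and $\theta(\overline\gamma)<\infty$. Let $\Ff$ consist of the finite families of light rays at distance at least $2$ from one another. We have $\sum_x\theta(x)^2\le\Delta\,\Ec(h)<\infty$, and hence $\sum_x\theta(x)\,\theta(\overline{\{x\}})<\infty$. By Lemma~\ref{lemma: random path}, $\theta(\overline{\p^o})<\infty$ almost surely. So any tail of $\p^o$ can be shortened to a light ray with the same starting point, by always stepping to the last vertex of the tail that is adjacent to the current one.

Take $\lambda$ small, with $\overline K\subseteq L:=L_\lambda$, and let $Z$ be the set of vertices of $\Gamma$ outside $L$. Apply Lemma~\ref{lemma: truncate} with $a(\{x,y\})=\theta(x)+\theta(y)$ and tolerance $\eps/3$, to get a set $S$ containing $K$ and the vertices of $\Gamma$ in $L$. Let $H$ consist of the edges that meet $S$ and do not meet $Z$. Split the rim into
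\[ R_1:=\partial H\cap S,\qquad R_2:=\partial H\cap(L\setminus S),\qquad R_3:=\partial H\setminus L. \]
Only $R_1$ can meet $\Gamma$. The rays are induced and mutually nonadjacent, so (b) holds.

Since $R_1\subseteq\overline Z$, we have $\theta(R_1)\le\eps/3$ for small $\lambda$. The choice of $S$ gives $\theta(R_2)\le\eps/3$. If $x\in R_3$, then the neighbor $z$ of $x$ that maximizes $h$ lies in $L$. By \eqref{equation: exit},
\begin{equation}\label{equation: R3}
\theta(x)\le\Delta\,\kappa(z,x)\le\Delta\alpha q\,\Pb[\p_\lambda=x].
\end{equation}
Thus $\theta(\partial H)\le\Delta\alpha q+1$.

Let $Y$ be the set of $y\in R_3$ at which there starts a light ray $\gamma_y$ that avoids $\overline\Gamma$ and has $\theta(\gamma_y)\le\eps$. Any vertex of such a ray in $V(H)$ is again in $Y$, so (d) holds. Let $\mathsf t$ be the tail of $\p^o$ starting at $\p_\lambda$. If $\p_\lambda\in R_3\setminus Y$, then almost surely $\mathsf t$ meets $\overline\Gamma$ or $\theta(\mathsf t)>\eps$. Hence
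\[ \Pb[\p_\lambda\in R_3\setminus Y]\le\frac{\theta(\overline\Gamma\setminus L)}{\alpha q}+\Pb[\theta(\mathsf t)>\eps], \]
and the right side tends to $0$ as $\lambda\to0$. By \eqref{equation: R3}, $\theta(R_3\setminus Y)\le\eps/3$ for small $\lambda$. This proves (c).

If $\Delta\le3$, then every set of edges at a vertex is consecutive. So (a) holds for every mechanism, which proves case (iii).

For general $\Delta$, fix for each $\Gamma\in\Ff$ and $j\ge2$ a set $H(\Gamma,j)$, with doors and rays as above, for $\eps=1/j$ and $K$ the ball of radius $j$. Let $\Ff_0\ni\varnothing$ be the smallest subcollection of $\Ff$ that is closed under adding these rays. It is countable. The rim of $H(\Gamma,j)$ is finite and lies outside the ball of radius $j$. So for each $\Gamma\in\Ff_0$ and each $j_0$, the mechanisms for which some $H(\Gamma,j)$ with $j\ge j_0$ satisfies (a) form a dense open set. By the Baire category theorem, the intersection of these sets is a dense $G_\delta$. Lemma~\ref{lemma: criterion}, applied to $\Ff_0$, shows that all its members are universal.
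\end{proof}

\section{Proof of Theorem~\ref{theorem: rigid}}

Let $T$ be the $5$-regular tree with a chosen root. The graph $G$ has two vertices $(z,0)$ and $(z,1)$ for each vertex $z$ of $T$, which we call the \emph{pair} $z$. Two vertices of $G$ are adjacent when their pairs are adjacent in $T$. This graph is $10$-regular and vertex-transitive, and it is transient because it contains $T$. Let $o$ belong to the root pair.

A non-root $z$ has a parent $z^-$ and four children $z_{00},z_{01},z_{10},z_{11}$. Give the pair $z$ the cyclic orders
\begin{align*}
\text{at }(z,0):&\qquad(z^-,0),\ z_{00},\ z_{01},\ (z^-,1),\ z_{10},\ z_{11};\\
\text{at }(z,1):&\qquad(z^-,0),\ z_{00},\ z_{10},\ (z^-,1),\ z_{01},\ z_{11}.
\end{align*}
Here each child stands for the two vertices of its pair. The orders at the root pair are arbitrary. Fix any rotor configuration. Call the four directed edges from the pair $z^-$ to the pair $z$ the \emph{entrances} of $z$.

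\begin{lemma}\label{lemma: leak}
For every non-root $z$ and every $n$, the net flow of $F^{u_n}$ from the pair $z^-$ to the pair $z$ is at least the minimum of $F^{u_n}(e)$ over the entrances $e$ of $z$.
\end{lemma}

\begin{proof}
Let $G_z$ be the part of $G$ formed by $z$ and its descendants. Consider a \emph{round} in which one particle is sent along each entrance of $z$, and walks until it reaches the pair $z^-$. We claim that at least one of the four particles never does so, whatever the state of the rotors.

Suppose otherwise, so that the round is finite. As in Lemma~\ref{lemma: basic}(i), no directed edge is used twice in the round. Let $y$ be a pair in $G_z$ all of whose entrances are used. Then four steps are also made from $y$ to $y^-$, along four distinct edges. So each vertex of $y$ sends a particle to both vertices of $y^-$. Between these two steps, $(y,0)$ sends particles to all four vertices of $y_{a0}$ and $y_{a1}$, for some $a$. Likewise $(y,1)$ sends particles to all four vertices of $y_{0b}$ and $y_{1b}$, for some $b$. Thus all entrances of $y_{ab}$ are used. Starting from $y=z$ we obtain infinitely many visited pairs, a contradiction.

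Now start $G_z$ from its initial rotors, and send $F^{u_n}(e)$ particles along each entrance $e$ of $z$, beginning with as many full rounds as possible. At least $\min_eF^{u_n}(e)$ of these particles never reach the pair $z^-$. By the proof of Lemma~\ref{lemma: basic}(ii), the exit counts of this experiment are at least $u_n$ on $G_z$. So the flow of $F^{u_n}$ from $z$ back to $z^-$ is at most the number of particles that reach $z^-$ in this experiment. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: rigid}]
By Lemma~\ref{lemma: basic}(i), $u_n\le10n$. So every subsequence has a further subsequence along which $u_n/(10n)$ converges pointwise to a bounded function $\phi\geq 0$. Along it, $F^{u_n}(x,y)/n\to\phi(x)$. Since $u_n$ is balanced, $\phi$ is harmonic off $o$, and $\phi(o)=1/10$.

The two vertices of a non-root pair $z$ have the same neighbors, so $\phi$ takes a common value $\phi(z)$ on them. If $z^-$ is not the root, Lemma~\ref{lemma: leak} gives
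\[ 4\phi(z^-)-4\phi(z)\ge\phi(z^-),\qquad\text{that is,}\qquad\phi(z)\le\tfrac34\phi(z^-). \]
Hence $\phi$ tends to $0$ at infinity, and optional stopping gives $10\phi=h$. Along the subsequence,
\[ \frac{I(\rho,n)}{n}\longrightarrow1-\sum_{y\sim o}\phi(y)=1-\frac1{10}\sum_{y\sim o}h(y)=\alpha_G. \]
The limit does not depend on the subsequence, which completes the proof.
\end{proof}

\section{Open problems}\label{section: open}

\begin{enumerate}
\item Is the set of escape rates an interval for every graph and every mechanism? Is every mechanism with a recurrent configuration universal?

We have not been able to prove either statement. Our method needs walls through which any number of rays can pass, and we do not know how to obtain these from a recurrent configuration alone.

\item What is the smallest $\Delta$ for which some transient graph of maximum degree $\Delta$ has a mechanism that is not universal?

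By Theorems~\ref{theorem: every mechanism} and~\ref{theorem: rigid}, the answer lies between $4$ and $10$.

\item For $0<c\le\alpha_G$, how slowly can $|I(\rho,n)-cn|$ grow on $\Zb^d$? Can it be bounded?
\end{enumerate}

\end{document}
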